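\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak S}
\newcommand{\rS}{\overline{\mathscr S}_\omega(\fS)}
\newcommand{\dS}{\widetilde{\mathscr S}_\omega(\fS)}
\newcommand{\cA}{\mathscr A_\omega(\fS)}
\newcommand{\SL}{{\rm SL}_n}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Fr}{{\rm Frac}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\oT}{\overline T}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
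\newcommand{\vl}{\mathbf l}
\newcommand{\vr}{\mathbf r}
\newcommand{\vt}{\mathbf t}
\newcommand{\vw}{\mathbf w}
\newcommand{\vz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathsf m}

\begin{document}

\title[Order ideals and projected stated ${\rm SL}_n$-skein algebras]
{Quantum cluster realization of projected stated ${\rm SL}_n$-skein algebras via order ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak S$ be a triangulable pb surface with no interior punctures and at least two punctures on each component. Huang and Wang proved that the projected stated ${\rm SL}_n$-skein algebra of $\mathfrak S$ lies in the ${\rm SL}_n$ quantum cluster algebra, and they expressed the stated essential arcs through explicit mutation sequences. We give a short proof of the inclusion and of the formulas. The quantum trace writes an essential arc as a sum over the order ideals of a poset, and on this poset the exchange matrix is the antisymmetrized M\"obius matrix. Mutation at a doubly irreducible element deletes that element from the poset. When all elements have been deleted, one monomial is left. The argument uses no upper cluster algebras and no description of the intermediate quivers.
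\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Fix an integer $n\ge2$ and a commutative domain $R$ with a unit $\omega^{1/2}$, and write $\xi=\omega^n$ and $q=\omega^{n^2}$. Algebras are over $R$ and vectors are rows. We write $\ve_v$ for a standard basis vector and $\one_L$ for the indicator vector of a set $L$. Signs and orientations are normalized as in \cite{HW25}.

\subsection{Quantum cluster algebras and skein theory}

Berenstein and Zelevinsky \cite{BZ} quantized the cluster algebras of Fomin and Zelevinsky \cite{FZ}. Their construction applies to the cluster structures that Fock and Goncharov found on moduli spaces of local systems \cite{FG,GS}. Skein algebras quantize the same spaces by topological means. The two quantizations were compared for ${\rm SL}_2$ in \cite{Mul,LY22} and for ${\rm SL}_3$ in \cite{IY}. In the commutative setting, Ishibashi, Oya and Shen \cite{IOS} identified generalized minors of simple Wilson lines with cluster variables, up to frozen factors.

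The quantum comparison for all $n$ is the main theorem of Huang and Wang \cite{HW25}, recalled below as Theorem~\ref{thm-main}. Cao, Huang and Wang \cite{CHW} use it to prove that the skein and cluster algebras of a polygon coincide, and this in turn underlies the categorification in \cite{HW26}. The original proof is the only one for general $n$ that we know of. The purpose of this paper is to give a simpler one.

\subsection{The projected skein algebra and its quantum cluster structure}

A \emph{pb surface} $\fS$ is a compact oriented surface minus finitely many \emph{punctures}, with at least one puncture on each boundary circle. The components of $\partial\fS$ are its \emph{boundary edges}. We always assume that $\fS$ is triangulable and has no interior punctures. Thus each component has nonempty boundary and is neither a monogon nor a bigon.

Let $\lambda$ be an ideal triangulation. Name the vertices of a face $v_1,v_2,v_3$ in clockwise order, and its sides $e_1=v_1v_2$, $e_2=v_2v_3$, $e_3=v_3v_1$. Give the face barycentric coordinates with sum $n$. Its integer points other than $v_1,v_2,v_3$ are called \emph{small vertices}. They form a set $V_\lambda\subset\fS$, in which the points of $\partial\fS$ are \emph{frozen} and the others are \emph{mutable}.

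L\^e and Yu \cite{LY23} defined the reduced stated $\SL$-skein algebra $\rS$ and a homomorphism $\tr_\lambda$ from it to a quantum torus. Following \cite{HW25}, the \emph{projected} skein algebra is $\dS=\rS/\ker\tr_\lambda$. Its skew-field of fractions contains a quantum seed with cluster variables $A_v$, $v\in V_\lambda$. Let $\cA$ be the quantum cluster algebra of this seed, with the frozen variables inverted. Neither $\dS$ nor $\cA$ depends on $\lambda$. We prove this again in \S\ref{sec-structure}.

\subsection{The inclusion of the skein algebra into the quantum cluster algebra}\label{sub-statement}

An \emph{essential arc} is a properly embedded oriented arc joining two different boundary edges. To label the small vertices near such an arc we use the two halves
\[
T=\{(s,t)\in\Z^2\mid 0\le t\le s\le n\},\qquad \oT=\{(s,t)\in\Z^2\mid 0\le s\le t\le n\}
\]
of a square. In a face with a chosen vertex $v_1$, the label $(s,t)\in T$ denotes the point $(n-s,t,s-t)$, and the label $(s,t)\in\oT$ denotes the point $(s,n-t,t-s)$. There are three kinds of essential arcs.

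\begin{enumerate}[label={\rm(\alph*)}]\itemsep0.3em
\item In a face whose sides $e_1\ne e_3$ are boundary edges, let $C_{ij}$ be the arc running counterclockwise around $v_1$, with state $i$ on $e_3$ and state $j$ on $e_1$. We label the face by $T$.
\item Let $\overline C_{ij}$ be the same stated arc with the opposite orientation. We label the face by $\oT$.
\item Consider two faces forming a quadrilateral with sides $c_1,c_2,c_3,c_4$ and diagonal $c_5$, where $c_2\neq c_4$ are boundary edges and $c_1=c_3$ is allowed. Let $D_{ij}$ be an arc that turns counterclockwise from $c_2$ to $c_5$ and then clockwise from $c_5$ to $c_4$, with state $i$ on $c_2$ and state $j$ on $c_4$. We label the first face by $T$ and the second by $\oT$, taking for $v_1$ the vertex around which the arc turns. The labels agree on $c_5$. The sides $c_1,c_2,c_3,c_4$ are $s=0$, $t=0$, $s=n$, $t=n$.
\end{enumerate}

For $i<j$ the arcs $C_{ij}$ and $\overline C_{ij}$ are the \emph{bad arcs}, which vanish in $\rS$ by definition. Write $A_{st}$ and $\mu_{st}$ for the variable and the mutation at $(s,t)$, with $A_{st}=1$ at the corners of the square. Mutations are performed from right to left, and $\mu\cdots\mu(A_v)$ is the variable at $v$ in the resulting seed. Brackets denote Weyl-ordered products. Put
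\begin{gather*}
\mu_{(s;t)}=\mu_{st}\cdots\mu_{s1},\qquad
\overline\mu_{(s;t)}=\mu_{s,s+1}\cdots\mu_{s,s+t},\qquad
\overline\mu^{\diamondsuit}_j=\overline\mu_{(1;n-j)}\cdots\overline\mu_{(j-1;n-j)},\\
\mu^{\diamondsuit}_{(i;m-1)}=\bigl(\mu_{(2;1)}\mu_{(3;2)}\cdots\mu_{(m-1;m-2)}\bigr)\bigl(\mu_{(m;m-1)}\mu_{(m+1;m-1)}\cdots\mu_{(i-1;m-1)}\bigr).
\end{gather*}

\begin{theorem}[Huang--Wang \cite{HW25}]\label{thm-main}
If every component of $\fS$ has at least two punctures, then
\[
\dS\subset\cA .
\]
Every nonzero stated essential arc is the Weyl-ordered product of a Laurent monomial in the frozen variables and at most one exchangeable cluster variable. More precisely, the following hold in any triangulation containing the faces described above.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $1\le j\le i\le n$,
\[
C_{ij}=\begin{cases}
[A_{i1}A_{i0}^{-1}A_{11}^{-1}]&\text{if }j=1,\\
[A_{i-1,0}A_{i0}^{-1}]&\text{if }j=i,\\
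[\mu_{(j;j-1)}\cdots\mu_{(i-1;j-1)}(A_{j,j-1})\cdot A_{i0}^{-1}A_{jj}^{-1}]&\text{if }1<j<i.
\end{cases}
\]
\item For $1\le j\le i\le n$,
\[
\overline C_{ij}=\begin{cases}
[A_{j-1,j}A_{jj}^{-1}]&\text{if }i=n,\\
[A_{i-1,n}A_{in}^{-1}]&\text{if }i=j,\\
[\overline\mu_{(j;n-i)}\cdots\overline\mu_{(i-1;n-i)}(A_{j,j+1})\cdot A_{jj}^{-1}A_{in}^{-1}]&\text{if }j<i<n.
\end{cases}
\]
\item For $1\le i,j\le n$ and $m=\min(i,j)$,
\[
D_{ij}=\begin{cases}
[A_{i1}A_{i0}^{-1}A_{1n}^{-1}]&\text{if }j=1,\\
[A_{01}A_{10}^{-1}]&\text{if }(i,j)=(1,n),\\
[\overline\mu^{\diamondsuit}_j(A_{12})\cdot A_{10}^{-1}A_{jn}^{-1}]&\text{if }1=i<j<n,\\
[\mu_{m-1,m-1}\cdots\mu_{11}\,\overline\mu^{\diamondsuit}_j\,\mu^{\diamondsuit}_{(i;m-1)}(A_{m-1,m-1})\cdot A_{i0}^{-1}A_{jn}^{-1}]&\text{if }m>1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HW25} the variables labeled by $\oT$ are written $\overline A_{st}$, and the last line of (c) is split into two cases. We have also adjusted two degenerate cases. The words ``at most one'' are needed because $C_{ii}$, for example, is a frozen monomial. The case $(i,j)=(1,n)$ is included in the third line of (c) in \cite{HW25}. The mutation sequence is then empty, and $A_{12}$ has to be replaced by $A_{01}$.
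\end{remark}

The proof in \cite{HW25} first embeds $\dS$ in the quantum upper cluster algebra and constructs splitting homomorphisms for the latter. It then treats the triangle by induction on $n$ and the quadrilateral by a type $A$ expansion formula. Finally it transfers both results to $\fS$. The last three steps rest on explicit descriptions of the mutated quivers.

We replace all of these steps by one statement about posets, Theorem~\ref{thm-poset}. It concerns a sum of monomials indexed by the order ideals of a poset $P$ of mutable vertices, when the exchange matrix on $P$ is the antisymmetrized M\"obius matrix. Suppose $k\in P$ has at most one lower cover and at most one upper cover. After mutation at $k$, the same element is a sum of the same form for $P\setminus\{k\}$. In \S\ref{sec-inclusion} we read off from the quantum trace that $C_{ij}$, $\overline C_{ij}$ and $D_{ij}$ are such sums, and that the sequences in Theorem~\ref{thm-main} delete the elements of $P$ one at a time. Theorem~\ref{thm-poset} makes no assumption on the quiver outside $P$, so we can work on $\fS$ from the start.

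We quote three theorems: Theorems~\ref{thm-skein} and~\ref{thm-trace}, due to L\^e--Sikora and L\^e--Yu, and Theorem~\ref{thm-KW}, due to Kim--Wang. All three are also inputs of \cite{HW25}, and the last serves only to compare triangulations. No result proved in \cite{HW25} is assumed. We do not recover the splitting homomorphisms of that paper, nor its results on components with a single puncture.

Several ideas below are borrowed. From \cite{HW25} we take the reduction to essential arcs and the plan of deducing independence of $\lambda$ from \cite{KW}. That paper also observes that, in a triangle, the mutated vertices are those between two extreme paths. Mutations of path sums were studied by Schrader and Shapiro \cite{SS}. The closest relative of Theorem~\ref{thm-poset} that we know is due to M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite[Theorem~6.8]{MMSV}. They show that dimer face polynomials are classical $F$-polynomials by reducing a plane graph step by step. Sums over order ideals also occur in \cite{MSW,Wen}, and ours have the shape of Caldero--Chapoton characters \cite{CC}. Dismantling by doubly irreducible elements is a notion from lattice theory \cite{Riv}.

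\section{Quantum trace maps for reduced stated $\SL$-skein algebras}\label{sec-trace}

This section lists the facts from skein theory that we use.

\subsection{Stated arcs}

The stated $\SL$-skein algebra \cite{LS} is spanned by $n$-webs in $\fS\times(-1,1)$ whose endpoints carry states in $\{1,\dots,n\}$. Endpoints over the same boundary edge have distinct heights, and the product is stacking. The algebra $\rS$ is its quotient by the ideal generated by the bad arcs.

\begin{theorem}[{\cite[Theorem~6.2]{LY23}, \cite{LS}}]\label{thm-skein}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item The stated skein algebra is generated by stated, properly embedded, oriented arcs of $\fS$.
\item Suppose a strand of a diagram $\alpha$ runs next to a boundary edge. Push it into the edge, creating two endpoints of consecutive heights with states $p$ and $n+1-p$. Then $\alpha$ is an $R$-linear combination of the $n$ resulting diagrams. Either height order of the new endpoints may be prescribed.
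\end{enumerate}
\end{theorem}

In (b), one height order is a defining relation. The other is its image under the reflection anti-involution of \cite{LS}.

\subsection{The quantum trace}

In each face of $\lambda$, join neighboring small vertices by arrows in the directions $(-1,1,0)$, $(0,-1,1)$ and $(1,0,-1)$. Arrows along a side have weight $\frac12$ and the others have weight $1$. Let $Q_\lambda(u,v)$ be the total weight of the arrows $u\to v$ minus that of the arrows $v\to u$. Put
\[
H_\lambda=Q_\lambda+E,
\]
where $E(v,v)=1$ for frozen $v$, where $E(u,v)=-\frac12$ if $u,v$ are neighbors on the same boundary edge, and where all other entries of $E$ vanish. For an antisymmetric matrix $Q$, let $\mathcal Z(Q)$ be the quantum torus with basis $Z^{\vz}$, indexed by integer vectors, and product $Z^{\vz}Z^{\vz'}=\omega^{\vz Q\vz'^T}Z^{\vz+\vz'}$.

Draw a face with $v_1$ on top and $e_2$ horizontal. The integer coordinate lines cut it into $n^2$ small triangles, and the dual graph has $n$ legs on each side. Starting from $v_1$, number the legs on $e_1$ and on $e_3$ by $1,\dots,n$ for $C_{ij}$, and by $n,\dots,1$ for $\overline C_{ij}$. A \emph{compatible path} in the dual graph joins leg $i$ on $e_3$ and leg $j$ on $e_1$. It goes upward on vertical segments. On all other segments it goes rightward for $C_{ij}$ and leftward for $\overline C_{ij}$. Let $\kappa$ be the first barycentric coordinate for $C_{ij}$, and the sum of the other two for $\overline C_{ij}$. In the labels of \S\ref{sub-statement}, both cases give
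\[
\kappa(s,t)=n-s .
\]

\begin{theorem}[L\^e--Yu \cite{LY23}]\label{thm-trace}
There are algebra homomorphisms $\tr_\lambda\colon\rS\to\mathcal Z(Q_\lambda)$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item The matrix $H_\lambda$ is invertible, and $K_\lambda=nH_\lambda^{-1}$ and $\Pi_\lambda=\frac2nK_\lambda Q_\lambda K_\lambda^T$ are integral. The image of $\tr_\lambda$ lies in the span of the monomials $A^{\va}:=Z^{\va K_\lambda}$, $\va\in\Z^{V_\lambda}$, and contains every $A_v:=A^{\ve_v}$.
\item Cut a diagram $\alpha$ along the interior edges of $\lambda$, and sum over all states at the cut points. The image of this sum under $\bigotimes_\tau\tr_\tau$, where $\tau$ runs over the faces, equals the image of $\tr_\lambda(\alpha)$ under the embedding $Z^{\vz}\mapsto\bigotimes_\tau Z^{\vz|_\tau}$.
\item In a triangle, the trace of $C_{ij}$ or $\overline C_{ij}$ is $\sum_pZ^{n\one_{L(p)}-\kappa}$. Here $p$ runs over the compatible paths and $L(p)$ is the set of small vertices to the left of $p$.
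\end{enumerate}
\end{theorem}

Part (c) is \cite[Theorem~10.5]{LY23}, and the matrices in (a) are those of \cite[\S11]{LY23}. See \cite[\S2]{HW25} for the translation to the present sign conventions.

\section{Quantum cluster algebras}\label{sec-cluster}

We recall quantum mutation and then prove the theorem on which the paper rests. No surfaces appear in this section.

\subsection{Quantum seeds and mutations}

Let $\V$ be a finite set of vertices, each either mutable or frozen. An \emph{exchange matrix} is an antisymmetric matrix $Q\colon\V\times\V\to\frac12\Z$ whose rows at mutable vertices are integral. We write $\vb_u$ for the row of $Q$ at $u$, and $\vb_I=\sum_{u\in I}\vb_u$.

A \emph{quantum seed} \cite{BZ} in a skew-field $\mathcal F$ is a triple $(Q,\Pi,M)$. Here $\Pi$ is an antisymmetric integer matrix such that $\vb_u\Pi$ is a negative multiple of $\ve_u$ for each mutable $u$. The elements $M(\va)$, $\va\in\Z^\V$, are a basis of a quantum torus with skew-field of fractions $\mathcal F$, and
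\begin{equation}\label{eq-frame}
M(\va)M(\vc)=\xi^{\frac12\va\Pi\vc^T}M(\va+\vc).
\end{equation}
The \emph{cluster variables} of the seed are the $A_v=M(\ve_v)$, and $M(\va)$ is the \emph{Weyl-ordered product} $[\prod_vA_v^{a_v}]$. Variables at mutable vertices are called \emph{exchangeable}.

Let $k$ be mutable, and let $[\,\cdot\,]_+$ denote the coordinatewise positive part. Let $\Phi$ be the identity matrix with its $k$-th row replaced by $-\ve_k+[-\vb_k]_+$, so that $\Phi^2=I$. The \emph{mutation} $\mu_k$ produces the seed $(Q',\Pi',M')$ with $Q'=\Phi^TQ\Phi$ and $\Pi'=\Phi\Pi\Phi^T$, with $M'(\ve_v)=M(\ve_v)$ for $v\ne k$, and with
\begin{equation}\label{eq-exchange}
M'(\ve_k)=M(\ve_k\Phi)+M(\ve_k\Phi+\vb_k).
\end{equation}
The rule for $Q'$ is the usual quiver mutation, and it gives
\begin{equation}\label{eq-rows}
\vb'_u=\bigl(\vb_u+[Q(u,k)]_+\vb_k\bigr)\Phi\qquad(u\ne k).
\end{equation}
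The \emph{quantum cluster algebra} is generated by the cluster variables of all seeds reachable by mutations, together with the inverses of the frozen variables.

\begin{lemma}\label{lem-one-step}
For $\va\in\Z^\V$ we have
\[
M'(\va\Phi)=\begin{cases}M(\va)&\text{if }a_k=0,\\ M(\va)+M(\va+\vb_k)&\text{if }a_k=-1.\end{cases}
\]
In both cases $(\va\Phi)_k=-a_k$, and for $v\ne k$ the number $(\va\Phi)_v$ is the least $v$-th coordinate of an exponent on the right-hand side.
\end{lemma}

\begin{proof}
If $a_k=0$, then $\va\Phi=\va$ and only unchanged variables occur. If $a_k=-1$, write $\va\Phi=\ve_k+\vc$ with $c_k=0$, so that $\va=\ve_k\Phi+\vc$. Since $\vb_k\Pi\vc^T=0$, we have
\[
\ve_k\Pi'\vc^T=\ve_k\Phi\Pi\vc^T=(\ve_k\Phi+\vb_k)\Pi\vc^T .
\]
Multiplying \eqref{eq-exchange} on the right by $M'(\vc)=M(\vc)$ therefore gives the formula. Finally, $(\va\Phi)_v=a_v+\min(0,Q(k,v))$ for $v\ne k$.
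\end{proof}

\subsection{Sums over order ideals}

Let $P$ be a finite poset. An \emph{ideal} of $P$ is a downward closed subset, possibly empty. Write ${\downarrow}u=\{w\mid w\le u\}$. The \emph{M\"obius matrix} $\mm$ of $P$ is the inverse of the matrix whose $(u,v)$ entry is $1$ if $u\le v$ and $0$ otherwise. Equivalently, it is determined by
\begin{equation}\label{eq-mobius}
\ve_v=\sum_{u\in P}\mm(u,v)\,\one_{{\downarrow}u}\qquad(v\in P).
\end{equation}
An element is \emph{doubly irreducible} if it has at most one lower cover and at most one upper cover. A \emph{dismantling order} is an enumeration $k_1,\dots,k_r$ of $P$ in which each $k_p$ is doubly irreducible in the subposet $\{k_p,\dots,k_r\}$.

\begin{theorem}\label{thm-poset}
Let $(Q,\Pi,M)$ be a quantum seed and let $\vg\in\Z^\V$. Let $P$ be a partially ordered set of mutable vertices with a least element $o$ and a dismantling order $k_1,\dots,k_r$. Assume that
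\begin{equation}\label{eq-hyp}
Q|_{P\times P}=\mm-\mm^T\qquad\text{and}\qquad\vg|_P=-\ve_o .
\end{equation}
Then, with $I$ running over the ideals of $P$,
\[
\sum_IM(\vg+\vb_I)=\Bigl[\mu_{k_r}\cdots\mu_{k_1}(A_{k_r})\cdot\prod_{v\notin P}A_v^{f_v}\Bigr],
\qquad\text{where }f_v=\min_I\,(\vg+\vb_I)_v .
\]
\end{theorem}

\begin{proof}
We use induction on $r$. The case $r=1$ is Lemma~\ref{lem-one-step} with $\va=\vg$. For $r>1$, mutate at $k=k_1$ and put $P'=P\setminus\{k\}$ and $\vg'=\vg\Phi$.

Let $l$ be the lower cover of $k$ and $h$ its upper cover. At least one of them exists, and $l$ is missing exactly when $k=o$. Terms and arrows involving a missing cover are to be omitted. Since $\ve_k=\one_{{\downarrow}k}-\one_{{\downarrow}l}$, the $k$-th column of $\mm$ is $\ve_k-\ve_l$. Dually, the $k$-th row is $\ve_k-\ve_h$. Hence the only arrows between $k$ and $P'$ are the simple arrows
\begin{equation}\label{eq-hkl}
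h\longrightarrow k\longrightarrow l .
\end{equation}

\emph{Step 1: the hypotheses hold for $Q'$, $P'$, $\vg'$.}
By the formula for the inverse of a principal submatrix, the M\"obius matrix of $P'$ is $\mm'(u,v)=\mm(u,v)-\mm(u,k)\mm(k,v)$. So deleting $k$ only lowers the $(l,h)$ entry by $1$. By \eqref{eq-hkl}, the only effect of the mutation on $P'$ is to add an arrow $h\to l$. Hence $Q'|_{P'\times P'}=\mm'-\mm'^T$. If $k\ne o$, then $g_k=0$ and $\vg'=\vg$. If $k=o$, then $h$ is the least element of $P'$, and $\vg'|_{P'}=-[-\vb_k]_+|_{P'}=-\ve_h$.

\emph{Step 2: the sum is unchanged.}
Fix an ideal $J$ of $P'$. Define $\alpha,\beta\in\{0,1\}$ by letting $\alpha=1$ if and only if $k=o$ or $l\in J$, and $\beta=1$ if and only if $h\in J$. Then $\beta\le\alpha$. The set $J$ is an ideal of $P$ exactly when $\beta=0$, and $J\cup\{k\}$ is one exactly when $\alpha=1$. Put $\va=\vg+\vb_J+\beta\vb_k$. By \eqref{eq-hkl} and \eqref{eq-rows},
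\[
a_k=\beta-\alpha,\qquad \va\Phi=\vg'+\vb'_J .
\]
If $\alpha=\beta$, one ideal of $P$ restricts to $J$, and its exponent is $\va$. Otherwise there are two, with exponents $\va$ and $\va+\vb_k$. In both cases Lemma~\ref{lem-one-step} gives
\[
\sum_{I\,:\,I\setminus\{k\}=J}M(\vg+\vb_I)=M'(\vg'+\vb'_J).
\]
Summing over $J$, we get $\sum_IM(\vg+\vb_I)=\sum_JM'(\vg'+\vb'_J)$.

\emph{Step 3: the monomial factor is unchanged.}
By the last assertion of Lemma~\ref{lem-one-step}, $\min_J(\vg'+\vb'_J)_v=f_v$ for $v\notin P$. The $k$-th coordinate of $\vg'+\vb'_J$ is $\alpha-\beta\ge0$. It vanishes for $J=\emptyset$ if $l$ exists, and for $J=P'$ if $h$ exists, so its minimum is $0$.

The induction hypothesis for $P'$ now gives the result.
\end{proof}

\section{The quantum cluster structure inside $\Fr(\dS)$}\label{sec-structure}

In this section we check that $\cA$ is well defined. The result and its derivation from \cite{KW} are due to \cite[\S4]{HW25}. The verification becomes short if one tests it on cluster variables only.

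\subsection{The quantum seed of a triangulation}

Identify $\dS$ with the image of $\tr_\lambda$. By Theorem~\ref{thm-trace}(a), it lies in the quantum torus spanned by the $A^{\va}$ and contains all $A^{\va}$ with $\va\ge0$. It is therefore an Ore domain with the same skew-field of fractions as this torus.

Let $Q$ be any exchange matrix on $V_\lambda$ for which $K=n(Q+E)^{-1}$ exists. The rows and columns of $E$ at mutable vertices vanish, so
\begin{equation}\label{eq-K}
\vb_uK=n\ve_u\qquad\text{and}\qquad(\va KQ)_u=na_u\qquad(u\text{ mutable}).
\end{equation}
For $Q=Q_\lambda$ these identities give $\vb_u\Pi_\lambda=2\ve_uQ_\lambda K_\lambda^T=-2n\ve_u$. Hence $(Q_\lambda,\Pi_\lambda,M_\lambda)$, with $M_\lambda(\va)=A^{\va}$, is a quantum seed in $\Fr(\dS)$.

\subsection{Naturality}

For an exchange matrix $Q$, let $\mathcal F(Q)$ be the skew-field of fractions of the span of those $Z^{\vz}\in\mathcal Z(Q)$ with $(\vz Q)_u\in n\Z$ for all mutable $u$. For $Q'=\mu_k(Q)$, Kim and Wang \cite[\S3]{KW} define an isomorphism $\nu_k\colon\mathcal F(Q')\to\mathcal F(Q)$ by
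\[
\nu_k(Z^{\vz})=Z^{\vz\Phi^T}\prod_{p=1}^{|d|}\bigl(1+q^{(2p-1)\operatorname{sgn}d}Z^{n\ve_k}\bigr)^{\operatorname{sgn}d},
\qquad d=-\tfrac1n(\vz\Phi^TQ)_k .
\]

\begin{theorem}[{Kim--Wang \cite[Theorem~4.1]{KW}}]\label{thm-KW}
Let $\lambda'$ be a flip of $\lambda$. There are an identification $V_{\lambda'}=V_\lambda$ fixing the frozen vertices and a sequence $k_1,\dots,k_r$ of mutable vertices, that of \cite{FG,GS}, such that
\[
Q_{\lambda'}=\mu_{k_r}\cdots\mu_{k_1}(Q_\lambda)\qquad\text{and}\qquad\tr_\lambda=\nu_{k_1}\circ\cdots\circ\nu_{k_r}\circ\tr_{\lambda'} .
\]
\end{theorem}

Any two triangulations are connected by flips, so $\ker\tr_\lambda$ is independent of $\lambda$. By the next proposition, so is $\cA$.

\begin{proposition}\label{prop-flip}
In $\Fr(\dS)$ we have $\mu_{k_r}\cdots\mu_{k_1}(Q_\lambda,\Pi_\lambda,M_\lambda)=(Q_{\lambda'},\Pi_{\lambda'},M_{\lambda'})$.
\end{proposition}

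\begin{proof}
Let $(Q,\Pi,M)$ be the seed after $p$ mutations, and let $\nu=\nu_{k_1}\circ\cdots\circ\nu_{k_p}$. We show by induction on $p$ that $K=n(Q+E)^{-1}$ exists and is integral, and that
\begin{equation}\label{eq-claim}
\Pi=\tfrac2nKQK^T,\qquad M(\va)=\nu(Z^{\va K}).
\end{equation}
Note that $Z^{\va K}\in\mathcal F(Q)$ by \eqref{eq-K}. The case $p=0$ holds by definition.

Mutate at $k=k_{p+1}$. Since $\Phi^TE\Phi=E$, we have $K'=\Phi K\Phi^T$, and the first identity in \eqref{eq-claim} is preserved. For $\vz=\ve_vK'$ we have $\vz\Phi^T=\ve_v\Phi K$, so $d=\delta_{vk}$ by \eqref{eq-K}. Thus $\nu_k(Z^{\ve_vK'})=Z^{\ve_vK}$ for $v\ne k$. For $v=k$, using \eqref{eq-K} again,
\[
\nu_k(Z^{\ve_kK'})=Z^{\ve_k\Phi K}\bigl(1+qZ^{n\ve_k}\bigr)=Z^{\ve_k\Phi K}+Z^{(\ve_k\Phi+\vb_k)K}.
\]
Comparing with \eqref{eq-exchange}, we get $M'(\va)=\nu\nu_k(Z^{\va K'})$ for all basis vectors $\va$. Both sides obey \eqref{eq-frame} for $\Pi'$, so they agree for all $\va$.

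For $p=r$ we have $Q=Q_{\lambda'}$, and hence $K=K_{\lambda'}$ and $\Pi=\Pi_{\lambda'}$. If $x=M_{\lambda'}(\ve_v)\in\dS$, then $M(\ve_v)=\nu(\tr_{\lambda'}(x))=\tr_\lambda(x)$, which is $x$ under our identification.
\end{proof}

\section{The inclusion of skein algebras into quantum cluster algebras}\label{sec-inclusion}

We prove Theorem~\ref{thm-main} by verifying the hypotheses of Theorem~\ref{thm-poset}. The cases (a), (b), (c) of \S\ref{sub-statement} are treated together, and $G$ denotes $T$, $\oT$, $T\cup\oT$ respectively.

\subsection{A partial order on the small vertices}

\emph{Row $s$} is the set of points of $G$ with first coordinate $s$. For $(s,t)\in G$, let $\ve_{st}\in\Z^{V_\lambda}$ be the basis vector of the small vertex so labeled, with $\ve_{st}=0$ at the corners. Different labels give different small vertices, except that rows $0$ and $n$ are identified when $c_1=c_3$. The arrows are
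\begin{equation}\label{eq-arrows}
\begin{aligned}
(s,t)&\longrightarrow(s-1,t),\ (s,t-1),\ (s+1,t+1)&&\text{within }T,\\
(s,t)&\longrightarrow(s-1,t-1),\ (s,t+1),\ (s+1,t)&&\text{within }\oT.
\end{aligned}
\end{equation}
In case (c) the half-arrows on the diagonal cancel. Rows $1,\dots,n-1$ end on boundary edges, so no other face contributes arrows at their points.

Order $G$ by comparing the triples
\[
\bigl(s,\ \min(s,t),\ \min(0,s-t)\bigr)
\]
coordinatewise. This is the product order in $(s,t)$ on $T$, and in $(s,s-t)$ on $\oT$. Every relation between the two halves factors through a diagonal point. A subset $P$ is \emph{convex} if $u\le w\le v$ with $u,v\in P$ implies $w\in P$.

\begin{lemma}\label{lem-mobius}
If $P$ is a convex set of interior points of $G$, then $Q_\lambda|_{P\times P}=\mm-\mm^T$.
\end{lemma}

\begin{proof}
For $v=(s,t)\in P$, define $x,y,z\in G$ by
\[
\begin{array}{c|ccc}
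&x&y&z\\\hline
t<s&(s-1,t)&(s,t-1)&(s-1,t-1)\\
t=s&(s,s-1)&(s,s+1)&(s-1,s)\\
t>s&(s-1,t-1)&(s,t+1)&(s-1,t)
\end{array}
\]
Comparing triples, we see that $u<v$ if and only if $u\le x$ or $u\le y$, and that both hold if and only if $u\le z$. Hence $\ve_v=\one_{{\downarrow}v}-\one_{{\downarrow}x}-\one_{{\downarrow}y}+\one_{{\downarrow}z}$ as functions on $G$. If $w<v$ and $w\notin P$, then ${\downarrow}w$ misses $P$ by convexity. So \eqref{eq-mobius} shows that the $v$-th column of $\mm$ is $(\ve_v-\ve_x-\ve_y+\ve_z)|_P$. On the other hand, by \eqref{eq-arrows} every arrow joins comparable points, and the arrows between $v$ and smaller points are $v\to x$, $v\to y$ and $z\to v$.
\end{proof}

\subsection{Stated arcs as sums over order ideals}

Counting corners as points, let $\cL$ be the set of ideals of $G$ that have exactly
\begin{enumerate}[label={\rm(\alph*)}]
\item $i$ points with $t=0$ and $j$ points on the diagonal;
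\item $i$ points with $t=n$ and $j$ points on the diagonal;
\item $i$ points with $t=0$ and $j$ points with $t=n$.
\end{enumerate}
An integer sequence $\vt=(t_{j-1},\dots,t_i)$ is called \emph{descending}, respectively \emph{ascending}, of type $(i,j)$ if
\[
j-1=t_{j-1}\ge t_j\ge\dots\ge t_i=0,\qquad\text{respectively}\qquad j-1=t_{j-1}<t_j<\dots<t_i=n .
\]
In cases (a) and (b), an ideal $L\in\cL$ contains the rows $s<j$ and misses the rows $s\ge i$. For $j\le s<i$ it meets row $s$ in $\{t\le t_s\}$ in case (a), and in $\{t>t_s\}$ in case (b). This identifies $\cL$ with the descending, respectively ascending, sequences of type $(i,j)$. In case (c), an ideal $L\in\cL$ has $k$ diagonal points for some $1\le k\le m=\min(i,j)$. It corresponds to a descending sequence $\vt$ of type $(i,k)$ and an ascending sequence $\vt'$ of type $(j,k)$.

For a sequence $\vt$ of type $(i,j)$, put
\begin{equation}\label{eq-sigma}
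\sigma(\vt)=\ve_{i-1,t_i}-\ve_{i,t_i}+\sum_{s=j}^{i-1}\rho_{s,t_s},\qquad
\text{where }\rho_{st}=\ve_{s-1,t}+\ve_{s+1,t+1}-\ve_{st}-\ve_{s,t+1}.
\end{equation}

\begin{lemma}\label{lem-expansion}
The arc $C_{ij}$, $\overline C_{ij}$ or $D_{ij}$ equals $\sum_{L\in\cL}A^{\va(L)}$, where $\va(L)=(\one_L-\frac1n\kappa)H_\lambda$. Explicitly, $\va(L)=\sigma(\vt)$ in cases {\rm(a)} and {\rm(b)}, and in case {\rm(c)}
\[
\va(L)=\sigma(\vt)+\sigma(\vt')+\ve_{kk}-\ve_{k-1,k-1}.
\]
\end{lemma}

The function $\one_L-\frac1n\kappa$ vanishes on rows $0$ and $n$, and we extend it by zero to $V_\lambda$.

\begin{proof}
A compatible path for $C_{ij}$ or $\overline C_{ij}$ crosses each row $s$ with $j\le s<i$ once, say between $(s,t_s)$ and $(s,t_s+1)$. The conditions on its direction say that $\vt$ is descending or ascending, respectively. The points on its left form the corresponding ideal. Cutting $D_{ij}$ along $c_5$ gives $\sum_kC_{ik}\otimes\overline C_{jk}$. By Theorem~\ref{thm-trace}(b) and (c), the trace of the arc is therefore $\sum_LZ^{n\one_L-\kappa}$ in all three cases. This is $\sum_LA^{\va(L)}$ because $H_\lambda K_\lambda=nI$.

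To compute $\va(L)$, put $\vl_s=\ve_{s-1,0}-\ve_{s0}$, $\vr_s=\ve_{s-1,n}-\ve_{sn}$ and $\vd_s=\ve_{s-1,s-1}-\ve_{ss}$. By \eqref{eq-arrows}, for $0<s<n$ we have
\[
\ve_{st}H_\lambda=\begin{cases}
\vl_{s+1}-\vl_s+\rho_{s0}&t=0,\\
\rho_{st}-\rho_{s,t-1}&0<t<s,\\
\rho_{s,t-1}-\rho_{st}&s<t<n,\\
\vr_{s+1}-\vr_s+\rho_{s,n-1}&t=n,
\end{cases}
\qquad
\ve_{ss}H_\lambda=\begin{cases}
-\rho_{s,s-1}&\text{in (a)},\\
-\rho_{ss}&\text{in (b)},\\
-\rho_{s,s-1}-\rho_{ss}-\vd_{s+1}+\vd_s&\text{in (c)}.
\end{cases}
\]
These vectors telescope along row $s$. A segment $\{t\le t_s\}$ with $t_s<s$ sums to $\vl_{s+1}-\vl_s+\rho_{s,t_s}$. A segment $\{t>t_s\}$ with $t_s\ge s$ sums to $\vr_{s+1}-\vr_s+\rho_{s,t_s}$. The whole row sums to $\vw_{s+1}-\vw_s$, where $\vw$ is $\vl$, $\vr$ or $\vl+\vr-\vd$ in the three cases. Since $\vw_1+\dots+\vw_n=0$, the term $-\frac1n\kappa$ contributes
\[
-\sum_{s=1}^{n-1}\frac{n-s}n(\vw_{s+1}-\vw_s)=\vw_1 .
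\]
Adding the contributions of $L$ in rows $1,\dots,n-1$, we obtain the $\rho$-terms plus $\vl_i$, $\vr_i$ or $\vl_i+\vr_j-\vd_k$ respectively. This is the stated formula.
\end{proof}

\subsection{The poset of an arc}

The set $\cL$ has a least member $L_-$ and a greatest member $L_+$. In case (a) they are given by $t_s=0$ and $t_s=j-1$, for $j\le s<i$. In case (b) they are given by $t_s=s+n-i$ and $t_s=s$. In case (c), $L_-$ has $k=1$ and is least in both halves, while $L_+$ has $k=m$ and is greatest in both halves. Let $P=L_+\setminus L_-$. The following table lists $P$ and defines a point $o$ and a vector $\vf$ supported on frozen vertices.
\[
\begin{array}{c|l|l|l}
&P&o&\vf\\\hline
\text{(a)}&\{j\le s<i,\ 1\le t<j\}&(j,1)&-\ve_{i0}-\ve_{jj}\\
\text{(b)}&\{j\le s<i,\ s<t\le s+n-i\}&(j,j+n-i)&-\ve_{in}-\ve_{jj}\\
\text{(c)}&\{1\le t\le s<i,\ t<m\}\cup\{1\le s<j,\ s<t\le s+n-j\}&(1,n-j+1)&-\ve_{i0}-\ve_{jn}
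\end{array}
\]
The set $P$ consists of interior points of $G$, and it is convex because it is a difference of two ideals. If it is nonempty, its least element is $o$. The members of $\cL$ are the sets $L_-\cup I$ with $I$ an ideal of $P$. Since $H_\lambda$ and $Q_\lambda$ have the same rows at mutable vertices,
\begin{equation}\label{eq-linear}
\va(L_-\cup I)=\va(L_-)+\vb_I .
\end{equation}
The sum in \eqref{eq-sigma} telescopes when $t_s$ or $t_s-s$ is constant, which gives
\begin{equation}\label{eq-table}
\begin{array}{l|l|l}
&\va(L_-)-\vf&\va(L_+)-\vf\\\hline
\text{(a)}&\ve_{j-1,0}+\ve_{i1}+\ve_{jj}-\ve_o&\ve_{j-1,j-1}+\ve_{ij}+\ve_{i-1,0}-\ve_{i-1,j-1}\\
\text{(b)}&\ve_{j-1,j+n-i}+\ve_{in}+\ve_{jj}-\ve_o&\ve_{j-1,j}+\ve_{ii}+\ve_{i-1,n}-\ve_{i-1,i}\\
\text{(c)},\ i\ge j&\ve_{0,n-j+1}+\ve_{i1}+\ve_{jn}-\ve_o&\ve_{i-1,0}+\ve_{j-1,n}+\ve_{ij}-\ve_{i-1,j-1}\\
\text{(c)},\ i<j&\ve_{0,n-j+1}+\ve_{i1}+\ve_{jn}-\ve_o&\ve_{i-1,0}+\ve_{j-1,n}+\ve_{i-1,i}+\ve_{jj}\\
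&&\qquad-\,\ve_{i-1,i-1}-\ve_{j-1,j}
\end{array}
\end{equation}

\begin{lemma}\label{lem-frozen}
Suppose $P\ne\emptyset$. Then $\va(L_-)|_P=-\ve_o$, and $\min_{L\in\cL}\va(L)_v=f_v$ for all $v\in V_\lambda\setminus P$.
\end{lemma}

\begin{proof}
The first claim is read off from \eqref{eq-table}. Next we show that $\va(L)-\vf\ge0$ outside $P$. Regroup \eqref{eq-sigma} by rows:
\[
\sigma(\vt)=-\ve_{i,t_i}-\ve_{jj}+\ve_{j-1,t_j}+\ve_{i,t_{i-1}+1}
+\sum_{s=j}^{i-1}\bigl(\ve_{s,t_{s+1}}+\ve_{s,t_{s-1}+1}-\ve_{s,t_s}-\ve_{s,t_s+1}\bigr).
\]
If $-\ve_{s,t_s}$ does not cancel within its parenthesis, then $t_s$ can be lowered by $1$ and the sequence stays descending or ascending. This changes $L$ at the single point $(s,t_s)$, which therefore lies in $P$. Likewise, if $-\ve_{s,t_s+1}$ does not cancel, then $t_s$ can be raised by $1$, and $(s,t_s+1)\in P$. This settles (a) and (b).

In case (c), the remaining negative terms of $\va(L)-\vf$ are $-\ve_{k-1,k-1}$ and $-\ve_{kk}$. The point $(k-1,k-1)$ is a corner or lies in $P$, and $(k,k)\in P$ if $k<m$. If $k=i$, then $-\ve_{kk}$ cancels the term $\ve_{i,t_{i-1}+1}$ of $\sigma(\vt)$. If $k=j$, it cancels the corresponding term of $\sigma(\vt')$.

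It remains to see that the value $0$ is attained at each $v\notin P$. Since $P\neq\emptyset$, we have $1<j<i$ in (a), $j<i<n$ in (b), and $j>1$ and $(i,j)\ne(1,n)$ in (c). So in each line of \eqref{eq-table}, no label other than a corner has a positive sign in both columns. Hence $L_-$ or $L_+$ gives $0$ at $v$, unless $v$ occurs under two different labels. That can happen only in case (c), with $c_1=c_3$, $i=n>j$ and $v=(n,j)$. In that case take $k=j$ and $t_j=\dots=t_{n-1}=0$. The only term of $\va(L)-\vf$ in rows $0$ and $n$ is then $\ve_{n1}$, so the value at $v$ is $0$.
\end{proof}

\begin{lemma}\label{lem-dismantle}
Each mutation sequence in Theorem~\ref{thm-main}, read from right to left, is a dismantling order of the corresponding poset $P$.
\end{lemma}

\begin{proof}
The sequence lists the points of $P$ with $t<s$, then those with $t>s$, and then those with $t=s$. Within each of the first two groups it takes the rows by decreasing $s$, and each row in increasing order for the poset.

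Consider the moment when an off-diagonal point $v=(s,t)$ is reached. The remaining points above $v$ lie in the same half of row $s$, or are diagonal points $(k,k)$ with $k\ge s$. They form a chain, so $v$ has at most one upper cover. The remaining points below $v$ lie in rows $s'<s$, so they are $\le x$, with $x$ as in the proof of Lemma~\ref{lem-mobius}. If there are any, then $x\in P$ by convexity, and $x$ has not yet been deleted. So $v$ has at most one lower cover. The diagonal points, which are left at the end, form a chain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

We first prove the formulas. The set $P$ is empty exactly in the six lines of (a), (b), (c) that contain no mutation. In these cases the arc equals $A^{\va(L_-)}$ by Lemma~\ref{lem-expansion}, and \eqref{eq-table} gives the stated monomials.

In the other cases, put $\vg=\va(L_-)$. By Lemma~\ref{lem-expansion} and \eqref{eq-linear}, the arc equals $\sum_IM_\lambda(\vg+\vb_I)$, where $I$ runs over the ideals of $P$. Lemmas~\ref{lem-mobius}, \ref{lem-frozen} and~\ref{lem-dismantle} verify the hypotheses of Theorem~\ref{thm-poset} and identify its monomial factor with $A^{\vf}$. This proves the remaining four lines.

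Every essential arc $\gamma$ is of one of the three kinds for some triangulation. Indeed, suppose $\gamma$ runs from $c_2$ to $c_4$. A thin neighborhood of $c_2\cup\gamma\cup c_4$ is an ideal quadrilateral with two further sides $c_1$ and $c_3$. They do not both bound monogons, since no component of $\fS$ is a bigon. If one of them does, then $\gamma$ is a corner arc in the triangle cut off by the other. If neither does, add the diagonal $c_5$ that joins the left end of $c_2$ to the right end of $c_4$, as seen along $\gamma$. In either case, identify isotopic arcs and complete to a triangulation. By the formulas and Proposition~\ref{prop-flip}, all stated essential arcs lie in $\cA$.

By Theorem~\ref{thm-skein}(a), it remains to treat a stated arc $\alpha$ with both ends on one boundary edge $c$. We argue as in \cite{HW25}. The component containing $\alpha$ has at least two punctures, and hence a second boundary edge $c'$. Drag a strand of $\alpha$ to $c'$ along a path that meets $\alpha$ only at its starting point, and apply Theorem~\ref{thm-skein}(b). Each resulting diagram consists of two disjoint arcs joining $c$ and $c'$. Choose the height order on $c'$ so that the same arc is the higher one on both edges. Each diagram is then a product of two stated essential arcs, so $\alpha\in\cA$. Hence $\dS\subset\cA$. \qed

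\end{document}
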